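\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
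\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cc}{\mathfrak{C}_{\rm conv}}
\newcommand{\Ci}{\mathfrak{C}_{\rm int}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}

\begin{document}

\title[Semiflow selection by duality]{Semiflow selection for the complete Euler system by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl and Hofmanov\'a proved that the complete Euler system has a Borel measurable semiflow of dissipative solutions with maximal entropy production. We give a short, self-contained proof of their theorem. Dissipative solutions are described by linear inequalities for a single positive measure. Their existence then follows from the Hahn--Banach theorem and one pointwise identity for the Legendre transform of the energy, so no approximate problem has to be solved. Sequential stability becomes weak compactness of measures, and the selection is shown to be Borel without any theory of set-valued mappings.
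\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inviscid gas in a bounded container $\Omega\subset\R^N$ obeys the \emph{complete Euler system}. We take the density $\vr$, the momentum $\vm$ and the total entropy $S$ as unknowns, and write the system, including the Second law, as
\begin{equation}\label{euler}
\begin{gathered}
\partial_t\vr+\Div\vm=0,\qquad
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\Grad p=0,\\
\partial_tS+\Div\Big(S\frac{\vm}{\vr}\Big)\ge0,\qquad
\frac{\rm d}{{\rm d}t}\int_\Omega\E\dx=0,\qquad
\vm\cdot\vn|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
The pressure and the energy are those of a polytropic gas,
\begin{equation}\label{eos}
p=\vr^\gamma\exp\Big(\frac{S}{c_v\vr}\Big),\qquad
\E=\frac12\frac{|\vm|^2}{\vr}+c_vp,\qquad \gamma>1,\quad c_v=\frac1{\gamma-1}.
\end{equation}
Classical solutions break down in general, and for $N\ge2$ the entropy inequality does not make weak solutions unique \cite{FKKM}. One may still try to choose one generalized solution for each initial state, consistently in time and in agreement with a principle of maximal entropy production, an idea that goes back to Dafermos \cite{Daf}.

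\subsection{Semiflow solutions}

Breit, Feireisl and Hofmanov\'a \cite[Theorem 4.1]{BFH} made such a choice among the \emph{dissipative solutions}, which are the barycentres of measure-valued solutions with concentration defects. The chosen solutions are maximal with respect to entropy production, depend on the data in a Borel way, and form a semiflow. Their result is Theorem \ref{main} below. We prove it for the same data and the same class of solutions.

\subsection{Earlier constructions}

The proof in \cite{BFH} has three substantial parts. Solutions are obtained as limits of a sixth order viscous regularization modelled on \cite{KZ}. Compactness of the solution set is shown by means of Helly's theorem, Young measures and the analysis of concentrations in \cite{BFHi}. Finally, infinitely many functionals are minimized in succession, following Krylov \cite{Kry} and Cardona and Kapitanski \cite{CK}, with measurability in the Hausdorff metric preserved at each step.

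The third part has since been shortened. Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{FJL} showed for the barotropic system that two minimizations suffice, since the solution set is convex. Feireisl and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{FL} treated the complete system in this way, for a close variant of the solution class, and also proposed a one step criterion, developed further in \cite{Fei}. These are the simplest constructions known to us. Both \cite{FL} and \cite{Fei} take existence from \cite[Proposition 3.8]{BFH} and compactness from \cite{FLMS}. The measurability proof in \cite{FL} starts from the Hausdorff measurability shown in \cite{BFH} and continues through Castaing representations and the Wijsman topology.

\subsection{Method of proof}

We keep the two step selection of \cite{FJL,FL} and replace the results on which it rests.
\begin{itemize}
\item \emph{Stability.} The Young measure and the defect measures are merged into one positive measure over a compact state space. The definition of a solution becomes a family of linear inequalities with continuous coefficients, which pass to weak limits.
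\item \emph{Existence.} By the Hahn--Banach theorem these inequalities can be satisfied unless some test function contradicts them. Lemma \ref{key} excludes this by an integration by parts. There is no regularized system, no discretization, no smoothing of the data and no limit passage.
\item \emph{Measurability.} The selected solution is characterized by two real numbers, the optimal values. Three closed conditions show in turn that these numbers and the solution are Borel functions of the data.
\end{itemize}

Several ingredients have a history. Compactifying the state space is the idea of DiPerna and Majda \cite{DM}. The identity in Lemma \ref{key} is a form of Godunov's representation of the flux through a potential \cite{God}. The existence proof closest to ours is that of Eiter and Lasarzik \cite{EL}, see also \cite{ELS}. They discretize in time, solve a minimax problem at each step by inserting the state dual to the test function, and then pass to the limit. We use the same dual state, but once and on the whole time axis. Space-time duality for the Euler equations was introduced by Brenier \cite{Bre} and pursued by Vorotnikov \cite{Vor}, and duality for linear problems on measures is classical in optimal control \cite{Vin}.

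Apart from elementary functional analysis, we use the theorems of Hahn--Banach, Riesz and Rademacher, the divergence theorem for Lipschitz fields, and disintegration of measures. No result on the Euler system enters the proof. Section \ref{abstract} contains the selection principle, Section \ref{diss} the theory of dissipative solutions, and Section \ref{semi} the main theorem.

\section{Abstract selection principle}\label{abstract}

Let $\cD$ be a separable metric space of data and $X$ a separable Banach space of trajectories. Suppose that a set $\cU[d]\subset X$ is given for each $d\in\cD$, and that:
\begin{enumerate}
\item[\textbf{[H1]}] \textbf{Existence, convexity.} Each $\cU[d]$ is non-empty and convex.
\item[\textbf{[H2]}] \textbf{Weak stability.} If $d_n\to d$ and $U_n\in\cU[d_n]$, then a subsequence of $(U_n)$ converges weakly to an element of $\cU[d]$.
\end{enumerate}
We order $\R^2$ lexicographically: $(\alpha,\beta)\le_{\rm lex}(\alpha',\beta')$ if $\alpha<\alpha'$, or if $\alpha=\alpha'$ and $\beta\le\beta'$. This order is invariant under translations and positive dilations.

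\begin{Proposition}\label{select}
Assume {\rm\textbf{[H1]}} and {\rm\textbf{[H2]}}. Let $I_1,I_2:X\to\R$ be continuous, with $I_1$ linear and $I_2$ strictly convex. Then $I=(I_1,I_2)$ has exactly one lexicographic minimizer $U_d$ on $\cU[d]$, and the mapping $d\in\cD\mapsto U_d\in X$ is Borel measurable.
\end{Proposition}

\begin{proof}
Both functionals are weakly lower semicontinuous, and $\cU[d]$ is weakly sequentially compact by \textbf{[H2]}. So the minimizers of $I_1$ form a non-empty, convex, weakly sequentially compact set, on which $I_2$ has a unique minimizer $U_d$. Put $v_j(d)=I_j(U_d)$.

For a closed convex set $C\subset X$, let $G_C$ consist of those $(d,\alpha,\beta)\in\cD\times\R\times(-\infty,\infty]$ for which some $U\in\cU[d]\cap C$ satisfies $I_1(U)\le\alpha$ and $I_2(U)\le\beta$. By \textbf{[H2]}, $G_C$ is closed. Moreover,
\begin{align*}
v_1(d)\le\alpha&\iff(d,\alpha,\infty)\in G_X,\\
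v_2(d)\le\beta&\iff(d,v_1(d),\beta)\in G_X,\\
U_d\in C&\iff(d,v_1(d),v_2(d))\in G_C,
\end{align*}
where the last line uses uniqueness. Read in order, these lines show that $v_1$, $v_2$ and the set $\{d:U_d\in C\}$ are Borel. Closed balls generate the Borel sets of $X$, so the proof is complete.
\end{proof}

\section{Dissipative solutions}\label{diss}

From now on $\Omega\subset\R^N$ is a bounded Lipschitz domain. We fix a lower bound $s_0\in\R$ for the specific entropy, an exponent $\ell>\frac N2+1$, and
\[
r=\frac{2\gamma}{\gamma+1}\in(1,\gamma).
\]
Constants implicit in $\lesssim$ depend only on $\gamma$ and $s_0$.

\subsection{Phase space}

The states of finite energy that respect the entropy bound form the convex cone
\[
\cQ=\big\{\vV=[\vr,\vm,S]\in\R^{N+2}\ \big|\ \vr>0,\ S\ge s_0\vr\big\}\cup\{0\}.
\]
For $\vV\in\cQ\setminus\{0\}$ we define $p$ and $\E$ by \eqref{eos}, and we set
\[
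\vw=\frac{\vm}{\sqrt\vr},\qquad \vJ=S\frac{\vm}{\vr},\qquad
\bF=\big[\vm,\ \vw\otimes\vw+p\bI,\ \vJ\big].
\]
All these functions are set to zero at $\vV=0$, and $\E=\infty$ outside $\cQ$.

\begin{Lemma}\label{energy}
\begin{enumerate}
\item[(a)] On $\cQ$ we have $\vr^\gamma+|S|^\gamma+|\vm|^r+|\vJ|^r\lesssim\E$.
\item[(b)] If $\E(\vV_n)$ is bounded and $\vr_n\to0$, then $\vV_n\to0$ and $\vJ(\vV_n)\to0$.
\item[(c)] The function $\E$ is convex and its sublevel sets are compact.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\vr>0$ and $s=S/\vr\ge s_0$. Then
\[
\vr(1+|s|)^4\lesssim\vr\exp\Big(\frac{s}{\gamma c_v}\Big)=p^{1/\gamma}\lesssim\E^{1/\gamma}.
\]
Since $\vr+|S|=\vr(1+|s|)$ and $|\vm|+|\vJ|=\sqrt\vr\,(1+|s|)|\vw|$, with $|\vw|^2\le2\E$, this gives (a). It also gives $\sqrt\vr\,(1+|s|)\lesssim\vr^{1/4}\E^{1/(4\gamma)}$, and hence (b). Compactness of the sublevel sets follows from (a), (b) and the continuity of $\E$ on $\cQ\setminus\{0\}$. Finally, $p^{1/\gamma}$ and $|\vm|^2/\vr$ are of the form $\vr f(\vV/\vr)$ with $f\ge0$ convex. They are therefore convex on $\cQ$, and so is $p$.
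\end{proof}

By Lemma \ref{energy} and Fatou's lemma, the set
\[
\mathcal B_E=\Big\{\vU\in L^1(\Omega;\R^{N+2})\ \Big|\ \int_\Omega\E(\vU)\dx\le E\Big\}
\]
is convex, bounded and closed in $L^r$, hence weakly compact there. As in \cite{BFH}, the data set is
\[
\cD=\big\{\bU_0=(\vU_0,E_0)\ \big|\ E_0\ge0,\ \vU_0\in\mathcal B_{E_0}\big\}
\subset\cS=W^{-\ell,2}(\Omega;\R^{N+2})\times\R,
\]
with the metric of $\cS$. Here $W^{-\ell,2}$ is the dual of $W_0^{\ell,2}$. Weak compactness of the sets $\mathcal B_E$ shows that $\cD$ is closed in $\cS$, and that convergence in $\cD$ implies weak convergence in $L^r\times\R$.

\subsection{Measure-valued and dissipative solutions}

A \emph{test function} is a triple
\[
\Phi=[\phi,\bfphi,\psi]\in C^1_c([0,\infty)\times\Ob;\R^{N+2}),\qquad
\bfphi\cdot\vn|_{\partial\Omega}=0,\qquad\psi\ge0 .
\]
We write $\bF:\Grad\Phi=\vm\cdot\Grad\phi+(\vw\otimes\vw+p\bI):\Grad\bfphi+\vJ\cdot\Grad\psi$.

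Consider weakly-$*$ measurable families of probability measures $\cV_{t,x}$ on $\cQ$, and of finite non-negative measures $\Cc(t)$ on $S^{N-1}\times\Ob$ and $\Ci(t)$ on $\Ob$. We associate with them the quantities
\begin{align*}
e(t)&=\int_\Omega\langle\cV_{t,x};\E\rangle\dx+\frac12\int\D\Cc(t)+\int\D\Ci(t),\\
\cR_t(\Phi)&=\int_\Omega\Big[\langle\cV_{t,x};\vV\rangle\cdot\partial_t\Phi+\langle\cV_{t,x};\bF\rangle:\Grad\Phi\Big]\dx\\
&\quad+\int(\xi\otimes\xi):\Grad\bfphi\D\Cc(t)+(\gamma-1)\int\Div\bfphi\D\Ci(t).
\end{align*}

\begin{Definition}[Dissipative solution]\label{def}
The triple $(\cV,\Cc,\Ci)$ is a \emph{dissipative measure-valued solution} with data $\bU_0=(\vU_0,E_0)\in\cD$ if
\begin{gather}
e(t)=E_0\quad\text{for a.a. }t>0,\label{en}\\
\int_0^\infty\cR_t(\Phi)\dt\le-\int_\Omega\vU_0\cdot\Phi(0)\dx\quad\text{for every test function }\Phi.\label{weak}
\end{gather}
Its barycentre $\vU=[\vr,\vm,S]=\langle\cV;\vV\rangle$, taken together with the constant $E_0$, is a \emph{dissipative solution}. The set of all such $\vU$ is denoted by $\cU[\bU_0]$.
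\end{Definition}

Since $\phi$ and $\bfphi$ may change sign, \eqref{weak} contains the balances of mass and momentum as equalities. Jensen's inequality and \eqref{en} give $\vU(t)\in\mathcal B_{E_0}$ for a.a.\ $t$. Consequently $\cU[\bU_0]$ is bounded, in terms of $E_0$, in the separable space
\[
X=L^r\big((0,\infty)\times\Omega,\ e^{-t}\dt\dx;\ \R^{N+2}\big).
\]

\begin{Lemma}[Instantaneous values]\label{time}
Each $\vU\in\cU[\bU_0]$ has a unique representative that is weakly left-continuous in $L^r$ for $t>0$ and satisfies $\vU(0)=\vU_0$. It has weak right limits, $\vU(t)\in\mathcal B_{E_0}$ for every $t\ge0$, and
\begin{equation}\label{local}
\int_{\tau_1}^{\tau_2}\cR_t(\Phi)\dt\le\Big[\int_\Omega\vU\cdot\Phi\dx\Big]_{t=\tau_1}^{t=\tau_2}
\end{equation}
for all $0\le\tau_1<\tau_2$ and all test functions. Moreover, $\vr$ and $\vm$ are weakly continuous in $L^\gamma$ and $L^r$ respectively, $S$ is bounded in $L^\gamma$, and $\vU\in\BV_{\rm loc}([0,\infty);W^{-\ell,2})$.
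\end{Lemma}

\begin{proof}
For a test function $\Phi$ put
\[
g_\Phi(t)=\int_\Omega\vU(t)\cdot\Phi(t)\dx-\int_0^t\cR_\tau(\Phi)\D\tau\quad(t>0),\qquad
g_\Phi(t)=\int_\Omega\vU_0\cdot\Phi(0)\dx\quad(t\le0).
\]
Inserting $\chi(t)\Phi$ with $0\le\chi\in C_c^1(\R)$ in \eqref{weak} gives $\int_\R\chi'g_\Phi\dt\le0$. So $g_\Phi$ agrees a.e.\ with a non-decreasing left-continuous function.

Fix $t>0$. The averages $\delta^{-1}\int_{t-\delta}^t\vU\D\tau$ lie in $\mathcal B_{E_0}$, and their pairings with $\Phi(t)$ converge as $\delta\to0$. The functions $\Phi(t)$ span a dense subspace of $L^{r'}$, so the averages converge weakly in $\mathcal B_{E_0}$. We take the limit as the value $\vU(t)$; by Lebesgue's differentiation theorem this changes $\vU$ only on a null set of times. Now every $g_\Phi$ is non-decreasing and left-continuous at all points. This gives \eqref{local}, left-continuity and the existence of right limits. Uniqueness is clear.

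Next let $\Phi$ be independent of time on $[\tau_1,\tau_2]$. There $|\cR_t(\Phi)|\le c\|\Grad\Phi\|_\infty$ with $c=c(E_0)$, by \eqref{en} and Lemma \ref{energy}(a). If $\psi=0$, then \eqref{local} is an equality. Hence $\vr$ and $\vm$ are Lipschitz in $W^{-\ell,2}$, because $W_0^{\ell,2}\subset C^1(\Ob)$. The bounds of Lemma \ref{energy}(a) then give their weak continuity, as well as the bound for $S$. Finally, if $\|\zeta\|_{C^1(\Ob)}\le1$, the choices $\Phi=[0,0,1\pm\zeta]$ yield
\[
\Big|\int_\Omega\big(S(\tau_2)-S(\tau_1)\big)\zeta\dx\Big|\le\int_\Omega\big(S(\tau_2)-S(\tau_1)\big)\dx+c\,(\tau_2-\tau_1).
\]
The right-hand side telescopes over any partition, so $S$ has locally bounded variation.
\end{proof}

We always use this representative. Thus $S(t)=S(t-)$, with $S(0-)=S_0$.

\begin{Remark}\label{same}
Definition \ref{def} describes exactly the solutions of \cite[Definitions 3.2 and 3.4]{BFH}. There the Young measure is assumed to be carried by $\{S\ge s_0\vr\}$, so finite energy confines it to $\cQ$. The kinetic defect used there is half the spatial marginal of $\Cc$. The balance laws are imposed in the form \eqref{local}, with $S(\tau_2+)$ in place of $S(\tau_2)$, together with the regularity listed in Lemma \ref{time}. That form follows from \eqref{local} by letting the upper limit decrease to $\tau_2$, and it gives back \eqref{weak} for $\tau_1=0$ and large $\tau_2$. The renormalized entropy inequality discussed in \cite[Section 3.2]{BFH} is not a condition of those definitions, and we do not assert it.
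\end{Remark}

\begin{Definition}[Maximal solution]\label{maxdef}
The entropy production of $\vU\in\cU[\bU_0]$ is $\sigma(t)=\int_\Omega(S(t)-S_0)\dx$. We call $\vU$ \emph{maximal} if every $\tilde\vU\in\cU[\bU_0]$ with $\tilde\sigma(t\pm)\ge\sigma(t\pm)$ for all $t>0$ satisfies $\tilde\sigma=\sigma$ on $[0,\infty)$.
\end{Definition}

\subsection{Linear formulation}

We compactify $\cQ$ by dividing by $1+\E$. In a Euclidean space with coordinates $k=(\kappa,\hat\vV,\hat\vJ,\eta,b)$, where $\hat\vV=[\hat\vr,\hat\vm,\hat S]$, define
\begin{gather*}
\iota(\vV)=\big(\kappa,\ \kappa\vV,\ \kappa\vJ,\ \sqrt\kappa\,\vw,\ \kappa p\big)
\quad\text{with }\kappa=\frac1{1+\E(\vV)},\qquad\vV\in\cQ,\\
K_0=\Big\{(\kappa,0,0,\eta,b)\ \Big|\ \kappa,b\ge0,\ \eta\in\R^N,\ \kappa+\tfrac12|\eta|^2+c_vb=1\Big\},\qquad
K=\iota(\cQ)\cup K_0 .
\end{gather*}
The only common point of $\iota(\cQ)$ and $K_0$ is $\iota(0)$. The set $K$ is compact. Indeed, $K_0$ is compact, and a sequence $\vV_n\in\cQ$ has a subsequence of one of three types:
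\begin{itemize}
\item $\vV_n\to\vV\in\cQ\setminus\{0\}$, and then $\iota(\vV_n)\to\iota(\vV)$;
\item $\E(\vV_n)\to\infty$;
\item $\E(\vV_n)$ is bounded and $\vr_n\to0$.
\end{itemize}
In the last two cases $\kappa_n\vV_n\to0$ and $\kappa_n\vJ(\vV_n)\to0$ by Lemma \ref{energy}(a),(b), so $\iota(\vV_n)$ approaches $K_0$.

The functions
\[
\hat\E=\tfrac12|\eta|^2+c_vb=1-\kappa,\qquad
\hat\bF=\big[\hat\vm,\ \eta\otimes\eta+b\bI,\ \hat\vJ\big]
\]
are continuous on $K$. Define the Borel map $\pi:K\to\cQ$ by $\pi(\iota(\vV))=\vV$ and $\pi=0$ on $K_0$. Then
\begin{equation}\label{split}
\begin{gathered}
\hat\vV=\kappa\,\pi,\qquad
\hat\E=\kappa\,\E(\pi)+1_{K_0}\big(\tfrac12|\eta|^2+c_vb\big),\\
\hat\bF=\kappa\,\bF(\pi)+1_{K_0}\big[0,\ \eta\otimes\eta+b\bI,\ 0\big].
\end{gathered}
\end{equation}
Pure concentrations correspond to the following points of $K_0$:
\[
k_\xi=(0,0,0,\sqrt2\,\xi,0)\quad(\xi\in S^{N-1}),\qquad k_*=(0,0,0,0,\gamma-1).
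\]

Let $Z=[0,\infty)\times\Ob\times K$. Let $\Theta$ be the convex cone of triples $\theta=(a,\lambda,\Phi)$, where $a\in C_c([0,\infty)\times\Ob)$, $\lambda\in C_c([0,\infty))$, and $\Phi$ is a test function. We set
\begin{align*}
L_\theta&=a\,\kappa+\lambda\,\hat\E+\hat\vV\cdot\partial_t\Phi+\hat\bF:\Grad\Phi\ \in C_c(Z),\\
B_\theta(\bU_0)&=\int_0^\infty\!\!\int_\Omega a\dx\dt+E_0\int_0^\infty\lambda\dt-\int_\Omega\vU_0\cdot\Phi(0)\dx .
\end{align*}
Both expressions are linear in $\theta$, and
\begin{equation}\label{one}
L_{(\chi,\chi,0)}=\chi(t)\qquad\text{for }\chi\in C_c([0,\infty)).
\end{equation}
A non-negative Radon measure $\mu$ on $Z$ is called \emph{feasible} for $\bU_0$ if
\begin{equation}\label{feas}
\int_ZL_\theta\D\mu\le B_\theta(\bU_0)\qquad\text{for all }\theta\in\Theta .
\end{equation}

\begin{Lemma}\label{dict}
If $\mu$ is feasible for $\bU_0\in\cD$, then its time marginal is $(|\Omega|+E_0)\dt$, and there is $\vU\in\cU[\bU_0]$ such that
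\begin{equation}\label{bary}
\int_0^\infty\!\!\int_\Omega\vU\cdot\Psi\dx\dt=\int_Z\hat\vV\cdot\Psi\D\mu
\qquad\text{for all }\Psi\in C_c([0,\infty)\times\Ob;\R^{N+2}).
\end{equation}
Conversely, every $\vU\in\cU[\bU_0]$ is obtained in this way from a feasible measure.
\end{Lemma}

\begin{proof}
Let $\mu$ be feasible. Taking $\theta=\pm(\chi,\chi,0)$ identifies its time marginal. Taking $\theta=\pm(a,0,0)$ shows that the $(t,x)$-marginal of $\kappa\mu$ is Lebesgue measure on $(0,\infty)\times\Omega$. By disintegration,
\[
\mu=\dt\otimes\mu_t,\qquad\kappa\mu=(\dt\dx)\otimes\nu_{t,x},
\]
with measurable families of measures $\mu_t$ on $\Ob\times K$ of mass $|\Omega|+E_0$, and of probability measures $\nu_{t,x}$ on $K$. Let $\cV_{t,x}$ be the image of $\nu_{t,x}$ under $\pi$, and define
\[
\int f\D\Cc(t)=\int_{\Ob\times K_0}f\Big(\frac\eta{|\eta|},x\Big)|\eta|^2\D\mu_t,\qquad
\int f\D\Ci(t)=\int_{\Ob\times K_0}f(x)\,c_vb\D\mu_t,
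\]
the first integrand being zero where $\eta=0$. By \eqref{split}, the barycentre $\vU$ of $\cV$ satisfies \eqref{bary}, and
\begin{equation}\label{ident}
\int_ZL_\theta\D\mu=\int_0^\infty\!\!\int_\Omega a\dx\dt+\int_0^\infty\big[\lambda(t)e(t)+\cR_t(\Phi)\big]\dt .
\end{equation}
Since $\lambda$ is arbitrary, \eqref{ident} shows that \eqref{feas} is equivalent to \eqref{en} and \eqref{weak}.

Conversely, given a dissipative measure-valued solution, put $\mu=\dt\otimes\mu_t$, where
\[
\int f\D\mu_t=\int_\Omega\big\langle\cV_{t,x};(1+\E)f(x,\iota(\vV))\big\rangle\dx
+\frac12\int f(x,k_\xi)\D\Cc(t)+\int f(x,k_*)\D\Ci(t).
\]
By \eqref{en}, $\mu_t$ has mass $|\Omega|+E_0$. Substitution gives \eqref{bary} and \eqref{ident}, so $\mu$ is feasible.
\end{proof}

\subsection{Sequential stability}

\begin{Proposition}\label{stab}
The sets $\cU[\bU_0]\subset X$, $\bU_0\in\cD$, are convex and satisfy {\rm\textbf{[H2]}}.
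\end{Proposition}

\begin{proof}
Convexity holds because \eqref{feas} and \eqref{bary} are linear. Let $\bU_{0,n}\to\bU_0$ in $\cD$, and let $\vU_n\in\cU[\bU_{0,n}]$ correspond to feasible measures $\mu_n$. Their time marginals are locally bounded, uniformly in $n$. So a subsequence converges, against all functions in $C_c(Z)$, to a non-negative Radon measure $\mu$. As $B_\theta(\bU_{0,n})\to B_\theta(\bU_0)$, this measure is feasible for $\bU_0$, and it defines some $\vU\in\cU[\bU_0]$. By \eqref{bary}, $\vU_n\to\vU$ against compactly supported continuous functions. The sequence is bounded in $X$, so it converges weakly in $X$.
\end{proof}

\subsection{Existence}

If some $\theta$ had $L_\theta\ge0$ and $B_\theta(\bU_0)<0$, no measure could be feasible. We show that this does not happen, and then that it is the only possible obstruction.

\begin{Lemma}\label{key}
Let $\bU_0\in\cD$ and $\theta\in\Theta$. If $L_\theta\ge0$ on $Z$, then $B_\theta(\bU_0)\ge0$.
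\end{Lemma}

\begin{proof}
At the point $k_*$ the hypothesis reads $\lambda+(\gamma-1)\Div\bfphi\ge0$. Integration over $\Omega$ gives $\lambda\ge0$. At the points $\iota(\vV)$ it reads
\begin{equation}\label{hyp}
a+\lambda\,\E(\vV)+\vV\cdot\partial_t\Phi+\bF(\vV):\Grad\Phi\ge0\qquad\text{for all }\vV\in\cQ .
\end{equation}
Choose $T$ so that $\theta$ vanishes for $t\ge T$, fix $\ep>0$, and define on $[0,T]\times\Ob$
\[
\Lambda(t)=\ep+\int_t^T\lambda\D\tau\ge\ep,\qquad
P(t,x)=\max_{\vV\in\cQ}\big[\vV\cdot\Phi(t,x)-\Lambda(t)\E(\vV)\big].
\]
By Lemma \ref{energy}, $\E$ is superlinear, and the maximum is attained in a compact sublevel set of $\E$ that does not depend on $(t,x)$. Thus $P$ is a supremum of uniformly Lipschitz functions. It is therefore Lipschitz, and differentiable a.e.\ by Rademacher's theorem. Note that $P(T,\cdot)=0$.

Fix an interior point $(t,x)$ where $P$ is differentiable, and a maximizer $\vV$ at that point. The function $P-(\vV\cdot\Phi-\Lambda\E(\vV))$ is non-negative and vanishes at $(t,x)$. Hence, at this point,
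\begin{equation}\label{env}
\partial_tP=\vV\cdot\partial_t\Phi+\lambda\,\E(\vV),\qquad\partial_{x_j}P=\vV\cdot\partial_{x_j}\Phi .
\end{equation}
We claim that
\begin{equation}\label{god}
\bF(\vV):\Grad\Phi=\Lambda^{-1}\Div(P\bfphi).
\end{equation}
If $\vV=0$, then $P=0$ and $\Grad P=0$, so both sides vanish. If $\vV\ne0$, two variations keep us in $\cQ$. Varying $\vm$ gives $\vm/\vr=\bfphi/\Lambda$. Under the dilation $\vV\mapsto h\vV$ the kinetic energy is multiplied by $h$ and the pressure by $h^\gamma$. Differentiating at $h=1$ gives $\vV\cdot\Phi=\Lambda(\frac12|\vw|^2+\gamma c_vp)$, that is, $P=\Lambda(\gamma-1)c_vp=\Lambda p$. Therefore, by \eqref{env},
\[
\bF(\vV):\Grad\Phi=\sum_{j=1}^N\frac{m_j}{\vr}\,\vV\cdot\partial_{x_j}\Phi+p\Div\bfphi
=\Lambda^{-1}\big(\bfphi\cdot\Grad P+P\Div\bfphi\big),
\]
which is \eqref{god}.

Inserting this maximizer in \eqref{hyp}, we obtain
\[
a+\partial_tP+\Lambda^{-1}\Div(P\bfphi)\ge0\qquad\text{a.e. in }(0,T)\times\Omega .
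\]
We integrate, using $\bfphi\cdot\vn=0$ and $P(T,\cdot)=0$, and then take $\vU_0(x)$ as a competitor in the definition of $P(0,x)$:
\[
\int_0^T\!\!\int_\Omega a\dx\dt\ge\int_\Omega P(0,x)\dx\ge\int_\Omega\vU_0\cdot\Phi(0)\dx-\Lambda(0)E_0 .
\]
This says that $B_\theta(\bU_0)\ge-\ep E_0$, and $\ep>0$ was arbitrary.
\end{proof}

\begin{Proposition}\label{exist}
For every $\bU_0\in\cD$ the set $\cU[\bU_0]$ is non-empty.
\end{Proposition}

\begin{proof}
For $f\in C_c(Z)$ put
\[
q(f)=\inf\big\{B_\theta(\bU_0)\ \big|\ \theta\in\Theta,\ L_\theta\ge f\big\}.
\]
By \eqref{one}, the infimum is taken over a non-empty set, and there is also $\theta'$ with $L_{\theta'}\ge-f$. Lemma \ref{key}, applied to $\theta+\theta'$, gives $q(f)\ge-B_{\theta'}(\bU_0)$. So $q$ is finite, and it is sublinear because $\Theta$ is a convex cone. The Hahn--Banach theorem provides a linear functional $\mu\le q$ on $C_c(Z)$. If $f\le0$, the choice $\theta=0$ shows that $\mu(f)\le q(f)\le0$. By the Riesz theorem, $\mu$ is a non-negative Radon measure. Finally, $\mu(L_\theta)\le q(L_\theta)\le B_\theta(\bU_0)$ for all $\theta\in\Theta$. Hence $\mu$ is feasible, and Lemma \ref{dict} applies.
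\end{proof}

\section{Semiflow selection}\label{semi}

\begin{Theorem}[Breit, Feireisl, Hofmanov\'a]\label{main}
To each $\bU_0=(\vU_0,E_0)\in\cD$ one can assign a dissipative solution
\[
\bU[t;\bU_0]=\big([\vr(t),\vm(t),S(t-)],E_0\big),\qquad
\bU[\,\cdot\,;\bU_0]\in\BV_{\rm loc}([0,\infty);\cS),
\]
with the data $\bU_0$, in such a way that:
\begin{enumerate}
\item[(i)] the solution is maximal in the sense of Definition \ref{maxdef};
\item[(ii)] $\bU[t;\bU_0]\in\cD$ for every $t\ge0$;
\item[(iii)] the mapping $\bU_0\mapsto\bU[\,\cdot\,;\bU_0]$ is Borel measurable from $\cD\subset\cS$ to $L^1_{\rm loc}([0,\infty);\cS)$;
\item[(iv)] $\bU[0;\bU_0]=\bU_0$, and $\bU[t_1+t_2;\bU_0]=\bU\big[t_2;\bU[t_1;\bU_0]\big]$ for all $t_1,t_2\ge0$.
\end{enumerate}
\end{Theorem}

As $\cD$ is closed, extension by zero makes the mapping in (iii) Borel on all of $\cS$. One more lemma is needed. For $T>0$ we write
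\[
(\mathfrak S_T\vU)(t)=\vU(T+t),\qquad
(\vU\cup_T\tilde\vU)(t)=\begin{cases}\vU(t),&t\le T,\\ \tilde\vU(t-T),&t>T.\end{cases}
\]

\begin{Lemma}[Shift and continuation]\label{glue}
Let $\vU\in\cU[\bU_0]$, $T>0$ and $\bU_T=(\vU(T),E_0)$. Then $\mathfrak S_T\vU\in\cU[\bU_T]$, and $\vU\cup_T\tilde\vU\in\cU[\bU_0]$ for every $\tilde\vU\in\cU[\bU_T]$.
\end{Lemma}

\begin{proof}
We have $\bU_T\in\cD$ by Lemma \ref{time}. Apply the same operations to $\cV$, $\Cc$ and $\Ci$; this preserves \eqref{en}.

For the shift, let $\Phi$ be a test function and $\delta\in(0,T)$. After a cut-off in $(T-\delta,T)$, the function $\Phi(t-T+\delta)$ is a test function on $[0,\infty)$. Use it in \eqref{local} with $\tau_1=T$ and $\tau_2$ large, and let $\delta\to0$. This gives \eqref{weak} for the shifted solution.

For the continuation, add \eqref{local} for $\vU$ on $[0,T]$ to \eqref{weak} for $\tilde\vU$ with the test function $\Phi(T+\cdot)$. The terms at time $T$ cancel.
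\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{stab} and \ref{exist} give \textbf{[H1]} and \textbf{[H2]}. We apply Proposition \ref{select} with
\[
I_1(\vU)=-\int_0^\infty e^{-t}\int_\Omega S\dx\dt,\qquad
I_2(\vU)=\int_0^\infty e^{-t}\int_\Omega|\vU|^r\dx\dt .
\]
Let $\vU$ be the lexicographic minimizer of $I=(I_1,I_2)$ on $\cU[\bU_0]$, and set $\bU[t;\bU_0]=(\vU(t),E_0)$. Lemma \ref{time} gives the $\BV$ regularity, (ii), and $\bU[0;\bU_0]=\bU_0$. Property (iii) holds because $\bU_0\mapsto\vU\in X$ is Borel and $X$ embeds continuously in $L^1_{\rm loc}([0,\infty);W^{-\ell,2})$.

To prove (i), let $\tilde\vU\in\cU[\bU_0]$ satisfy $\tilde\sigma\ge\sigma$. Then
\[
0\le\int_0^\infty e^{-t}(\tilde\sigma-\sigma)\dt=I_1(\vU)-I_1(\tilde\vU)\le0 .
\]
Hence $\tilde\sigma=\sigma$ a.e. Both functions are left-continuous and vanish at $t=0$, so they agree everywhere.

To prove (iv), let $T=t_1>0$ and $\tilde\vU\in\cU[\bU_T]$. By Lemma \ref{glue}, $\vU\cup_T\tilde\vU$ competes with $\vU$, so
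\[
0\le_{\rm lex}I(\vU\cup_T\tilde\vU)-I(\vU)=e^{-T}\big(I(\tilde\vU)-I(\mathfrak S_T\vU)\big).
\]
Since $\mathfrak S_T\vU\in\cU[\bU_T]$, it is the lexicographic minimizer for the data $\bU_T$. It is also left-continuous and starts at $\vU(T)$, so it is the representative fixed in Lemma \ref{time}. Thus $\bU[t_2;\bU_T]=(\vU(T+t_2),E_0)$ for every $t_2\ge0$.
\end{proof}

\section{Concluding remarks}

\subsection{Properties of the selection}

The semiflow obtained here need not coincide with those of \cite{BFH} or \cite{FL}, since the second functional is different. By Remark \ref{same}, however, whatever holds for all dissipative solutions in the sense of \cite{BFH}, or for all maximal ones, holds for it. This includes weak--strong uniqueness \cite[Proposition 3.3]{BFH}. The proof also gives Borel measurability with values in $X$, which is stronger than (iii); compare \cite{FL}.

\subsection{The existence argument}

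Proposition \ref{exist} is not constructive. It does not show that the solution is a limit of viscous or numerical approximations, which Theorem \ref{main} does not require. The sign of $\psi$ plays no role in Lemma \ref{key}. Dropping the condition $\psi\ge0$ from $\Theta$, the same proof yields a solution whose entropy balance is an equality, as does the regularization used in \cite{BFH}.

\end{document}
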